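\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper, hmargin=3.0cm, tmargin=3.2cm, bmargin=3.2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cp}{\mathbb{C}\mathbb{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Diff}{\operatorname{Diff}}
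\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\oEmb}{\overline{\operatorname{Emb}}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\MT}{\operatorname{MT}}

\begin{document}

\title[MMM-classes in odd dimensions]{Algebraic independence of MMM-classes for connected odd-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the polynomial relations among the generalized Morita-Miller-Mumford classes of bundles with connected odd-dimensional fibres are generated by the Hirzebruch $\cL$-classes. This answers a question of Ebert. In dimensions at least $5$, the result holds for every simply connected tangential structure of finite type, and simply connected fibres suffice. We also determine, in all degrees, the stable relations for connected sums of copies of $\bS^m\times\bS^{m+1}$, $m\geq 2$. These were known up to degree $m-3$.
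\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

Consider a smooth fibre bundle $\pi:E\to S$ with closed oriented $n$-dimensional fibres and vertical tangent bundle $T_vE$. Every $c\in H^*(BSO(n);\bQ)$ gives a \emph{generalized Morita-Miller-Mumford class}, or MMM-class,
\[
\kappa_E(c):=\pi_!(c(T_vE))\in H^{*-n}(S;\bQ).
\]
For a graded vector space $\cV$, let $\sigma^{-n}\cV$ be the part of $\cV$ above degree $n$, with degrees lowered by $n$. Let $\Lambda$ denote the free graded-commutative algebra. Polynomials in the MMM-classes are described by the algebra map
\[
\Lambda\kappa_E:\Lambda\sigma^{-n}H^*(BSO(n);\bQ)\to H^*(S;\bQ).
\]
We write $\cI$ for the ideal of the source generated by the components $\cL_{4i}\in H^{4i}$, $4i>n$, of the Hirzebruch $\cL$-class.

Which polynomials vanish on all bundles? According to Ebert \cite{Eb1}, the answer is $0$ for even $n$ and $\cI$ for odd $n$. His bundles for detecting products have disconnected fibres, and he asks in \cite[\S 6]{Eb1} whether connected ones suffice. In even dimensions they do, by work of Galatius and Randal-Williams \cite{GRW1,GRW2}. Our first result settles the odd dimensions.

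\begin{mainthm}\label{main1}
Let $n$ be odd. An element of $\Lambda\sigma^{-n}H^*(BSO(n);\bQ)$ vanishes on all bundles with connected closed oriented fibres if and only if it lies in $\cI$.
\end{mainthm}

This is a special case of a theorem on tangential structures. Let $\theta:B\to BSO(n)$ classify the vector bundle $\gamma\to B$. A \emph{$\theta$-structure} on an $n$-manifold $M$ is a bundle map $TM\to\gamma$. A \emph{$\theta$-bundle} is a smooth bundle with a bundle map $T_vE\to\gamma$. If $\ell:E\to B$ is the underlying map, we put $\kappa_E(c):=\pi_!(\ell^*c)$ for $c\in H^*(B;\bQ)$. We keep the names $\cL_{4i}$ for $\theta^*\cL_{4i}$ and $\cI$ for the resulting ideal of $\Lambda\sigma^{-n}H^*(B;\bQ)$.

\begin{mainthm}\label{main2}
Let $n\geq5$ be odd, let $B$ be a simply connected CW complex with finite skeleta, let $\theta:B\to BSO(n)$ be any map and let $k\in\bN$. There is a closed simply connected $n$-manifold $N$ with the following property. For each closed connected $\theta$-manifold $M$, there is a $\theta$-bundle $E\to S$ over a finite complex, with fibre $M\# N$ and trivial on the summand $M$, such that the kernel of
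\[
\Lambda\kappa_E:\Lambda\sigma^{-n}H^*(B;\bQ)\to H^*(S;\bQ)
\]
agrees with $\cI$ in degrees $\leq k$.
\end{mainthm}

The parallelizable manifold $M=\bS^2\times\bS^{n-2}$ is always allowed, so simply connected fibres suffice. The source of $\Lambda\kappa_E$ is the rational cohomology of $\Omega^\infty_0\MT\theta$, where $\MT\theta$ is the Thom spectrum of $-\gamma$. Thus Theorem \ref{main2} says exactly which rational classes of this infinite loop space are detected by bundles.

For highly connected manifolds we can prescribe the fibre. Let $n=2m+1$ and $U_g:=\#^g(\bS^m\times\bS^{m+1})$, and let $U_{g,1}$ be the complement of an open disc in $U_g$. If $B$ is the $m$-connected cover of $BSO(n)$, then the universal bundle over $B\Diff_\partial(U_{g,1})$ has an essentially unique $\theta$-structure with given boundary values.

\begin{mainthm}\label{main3}
Let $m\geq2$, let $B$ be the $m$-connected cover of $BSO(2m+1)$ and let $k\in\bN$. For all sufficiently large $g$, the kernel of
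\[
\Lambda\kappa:\Lambda\sigma^{-2m-1}H^*(B;\bQ)\to H^*(B\Diff_\partial(U_{g,1});\bQ)
\]
is, in degrees $\leq k$,
\begin{enumerate}
\item the ideal $\cI$, if $m\not\equiv3\pmod4$;
\item the ideal generated by $\cI$ and the degree one generator $\cL_{m+1}^2\in H^{2m+2}(B;\bQ)$, if $m\equiv3\pmod 4$.
\end{enumerate}
\end{mainthm}

The closest earlier result is due to Ebert and Reinhold \cite{ER}. They found the extra relation in (2) and computed the kernel in degrees $\leq\min(\frac{g-4}{2},m-3)$, using surgery and pseudoisotopy theory. Theorem \ref{main3} removes the bound $m-3$. In their range they also prove that $\Lambda\kappa$ is surjective; we make no claim about surjectivity. Hebestreit and Perlmutter \cite{HP} showed that the stable moduli space of highly connected odd-dimensional manifolds is an infinite loop space in most dimensions. Our method does not use their theory.

We use the vanishing theorem of \cite{Eb2}, but not the independence theorems of \cite{Eb1}, for the following reason. In the arXiv version of \cite{Eb1}, the odd-dimensional induction starts from Theorem 2.9. It states that, on polynomials of degree $4d+4$ in the two Pontrjagin classes, the map $\kappa$ of the $\cp^2$-bundle over $BSU(3)$ has a one-dimensional kernel. This fails for $d=5$, where the source has dimension $4$ and the target $H^{20}(BSU(3);\bQ)$ has dimension $2$. (The proof treats three quadrics $z_1,z_2,z_3$ as independent, but $z_1z_2+z_2z_3+z_3z_1=0$.) We have not been able to compare this with the journal version. In any case, Theorem \ref{main1} implies the odd-dimensional parts of the first two main theorems of \cite{Eb1}.

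Section \ref{outline} reduces the linear version of our results to three propositions. They are proved in sections \ref{circles} to \ref{implant}, and section \ref{algebraic} completes the proofs of the main theorems.

\subsection{Notations and conventions}

Homology and cohomology are rational unless other coefficients are shown. As in \cite{Eb1}, characteristic classes are indexed by their degree. From now on, $n=2m+1\geq5$ and $\theta$ is as in Theorem \ref{main2}. We put $W_g:=\#^g(\bS^m\times\bS^m)$ and write $W_{g,1}$ for the complement of an open disc. Whenever bundles are composed, we replace finite complexes by homotopy equivalent compact manifolds and take all bundles to be smooth.

A $\theta$-structure on a \emph{$2m$-manifold} $F$ is a bundle map $\bR\oplus TF\to\gamma$. Up to homotopy, this is the same as a bundle map $TF\to\gamma'$, where $B'\to B$ is the sphere bundle of $\gamma$ and $\gamma'$ is its vertical tangent bundle. A \emph{framing} of an $n$-manifold or a $2m$-manifold is a structure for $B=\ast$. We fix a point $b_0\in B$ and an oriented basis of $\gamma_{b_0}$, so that framings are $\theta$-structures.

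For a compact $\theta$-manifold $F$, form the Borel construction of $\Diff_\partial(F)$ acting on the space of $\theta$-structures which agree with the given one near $\partial F$. Its component containing the given structure is denoted by $\cM(F)$. It classifies $\theta$-bundles with fibre $F$ and trivialized boundary. We say that $F$ has \emph{standard boundary} if a collar of $\partial F$ is identified with a collar of the unit disc with its standard framing. Such an $F$ can be substituted for a framed disc. Since $\bS^{2m}\subset\bR^{n}$ is framed, the complement of a framed disc in a closed $2m$-dimensional $\theta$-manifold has standard boundary, after a homotopy of its structure.

If the structure of a $\theta$-bundle $E$ is a framing along the fibrewise boundary $\partial E$, we define $\kappa_E(c)$ by integrating $\ell^*c\in H^*(E,\partial E)$ over the fibres, for $c\in H^*(B,b_0)$. These classes are additive when bundles are glued along framed boundaries. They vanish for framed bundles and, in positive degrees, for trivial $\theta$-bundles.

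\section{Outline of the proof}\label{outline}

One inclusion in our theorems is known.

\begin{thm}[Ebert \cite{Eb2}]\label{vanishing}
If $E$ is a bundle of closed oriented manifolds of odd dimension, then $\kappa_E(\cL_{4i})=0$ for all $i$.
\end{thm}

The other inclusion follows from a linear statement. The standard boundary in it is what will allow us to form fibrewise connected sums.

\begin{thm}\label{linear}
Let $d\geq1$ and let $c\in H^{n+d}(B)$ lie outside the span of the $\cL_{4i}$. There are a simply connected $n$-dimensional $\theta$-manifold $N^\circ$ with standard boundary, a finite connected complex $S$ and a map $S\to\cM(N^\circ)$, classifying a bundle $E$ with $\kappa_E(c)\neq0$. If $B$ is $m$-connected and $d\geq2$, one can take $N^\circ=U_{g,1}$ for some $g$.
\end{thm}

Our supply of bundles comes from dimension $2m$. We frame $W_{h,1}$ as the standard hypersurface of $\bR\times D^{2m}$ that agrees with $0\times D^{2m}$ near the boundary. This framing is admissible in the sense of \cite{GRW2}. Let $F$ be a $2m$-dimensional $\theta$-manifold with nonempty boundary. Substituting $W_{h,1}$ for a framed disc near a chosen boundary point gives a $\theta$-manifold $F\#W_h$. Put $\cM_\infty(F):=\operatorname{hocolim}_h\cM(F\#W_h)$.

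\begin{thm}[Galatius and Randal-Williams {\cite[Theorem 1.5]{GRW2}}]\label{grw}
If $F\to B'$ is $m$-connected, then the Pontrjagin-Thom map $\cM_\infty(F)\to\Omega^\infty_0\MT\theta'$ is a homology equivalence. Here $\MT\theta'$ is the Thom spectrum of $-\gamma'$.
\end{thm}

The case $2m=4$ is included. Up to translation, the map is that of the closed bundle obtained by gluing on any constant $\theta$-manifold. For $k>0$, the primitive elements of $H_k(\Omega^\infty_0\MT\theta')$ form the space $\pi_k(\MT\theta')\otimes\bQ\cong H_{k+2m}(B')$. This surjects onto $H_{k+2m}(B)$, because $\chi(\bS^{2m})\neq0$. So for each $x\in H_{k+2m}(B)$ there is a primitive $z\in H_k(\cM_\infty(F))$ with
\begin{equation}\label{realize}
\langle\kappa(c),z\rangle=\langle c,x\rangle\quad\text{for all }c\in H^{k+2m}(B).
\end{equation}

To gain one dimension, we let the base of a $2m$-dimensional bundle fibre in circles. This is the loop space construction of \cite{Eb1}, extended to nontrivial circle bundles.

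\begin{defn}
A class $z\in H_k(X)$ is \emph{swept out by circles} if there are a principal $\bS^1$-bundle $p:P\to S$ over a finite complex, a map $f:P\to X$ and $s\in H_{k-1}(S)$ such that $\langle y,z\rangle=\langle p_!f^*y,s\rangle$ for all $y\in H^k(X)$. If $f$ is nullhomotopic on each fibre of $p$, we speak of \emph{contractible circles}.
\end{defn}

Taking disjoint unions shows that such classes form a subspace. A theorem of Goodwillie on cyclic homology gives a criterion.

\begin{prop}\label{sweep}
Let $X$ be path connected. Every class in the kernel of $H_k(X)\to H_k(\pi_1X)$ is swept out by contractible circles.
\end{prop}

We therefore have to understand which MMM-classes come from the mapping class group. The next proposition is the main step. By a \emph{torus class} in the homology of a group, we mean the image of a generator of $H_2(\bZ^2;\bZ)$ under a homomorphism. Let $v_m(\gamma)\in H^m(B;\bZ/2)$ be the Wu class.

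\begin{prop}\label{even}
Assume that $v_m(\gamma)=0$. Let $k\geq2$ and let $x\in H_{k+2m}(B)$ satisfy $\langle\cL,x\rangle=0$. There are a simply connected $2m$-dimensional $\theta$-manifold $F$ with standard boundary and a class $z\in H_k(\cM(F))$ satisfying \eqref{realize}, whose image in $H_k(\pi_1\cM(F))$ is
\begin{enumerate}
\item zero, if $k\geq3$;
\item a linear combination of torus classes, if $k=2$.
\end{enumerate}
If $B$ is $m$-connected, one can take $F=W_{h,1}$ for some $h$.
\end{prop}

The odd-dimensional bundles obtained in this way have mapping tori as fibres, and they do not come with a trivial disc subbundle. The last proposition deals with both problems.

\begin{prop}\label{connect}
Let $F$ be a simply connected $2m$-dimensional $\theta$-manifold with standard boundary. Let $p:P\to S$ be a principal $\bS^1$-bundle over a finite complex, and let $f:P\to\cM(F)$ and $c\in H^{>n}(B)$ satisfy $p_!f^*\kappa(c)\neq0$. Then the first assertion of Theorem \ref{linear} holds for $c$. If $F=W_{h,1}$ and $f$ is nullhomotopic on the fibres of $p$, one can take $N^\circ=U_{g,1}$ for some $g$.
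\end{prop}

\begin{proof}[Proof of Theorem \ref{linear}]
If $v_m(\gamma)\neq0$, replace $B$ by the homotopy fibre of $v_m(\gamma):B\to K(\bZ/2,m)$. This space is simply connected and of finite type, and it has the same rational cohomology. So we may assume $v_m(\gamma)=0$.

Put $k=d+1$ and choose $x\in H_{k+2m}(B)$ with $\langle c,x\rangle=1$ and $\langle\cL,x\rangle=0$. Take $F$ and $z$ from Proposition \ref{even}. If $k\geq3$, then $z$ is swept out by contractible circles, by Proposition \ref{sweep}. If $k=2$, realize the torus classes by maps $\bS^1\times\bS^1\to\cM(F)$. Their fundamental classes are swept out by circles. Proposition \ref{sweep} applies to what remains of $z$ after subtracting them, so $z$ is swept out by circles as well. In both cases $\langle p_!f^*\kappa(c),s\rangle=1$, and Proposition \ref{connect} applies.
\end{proof}

\section{The equivariant loop space construction}\label{circles}

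Let $LX$ be the free loop space of $X$, and let $H^{\bS^1}_*$ denote the homology of the Borel construction. Goodwillie \cite[\S V.1]{Go} identifies $H_*^{\bS^1}(LX)$ with the cyclic homology of the chain algebra $C_*(\Omega X;\bQ)$. The periodicity operator corresponds to the cap product with the generator of $H^2(\cp^\infty)$. He also proves \cite[\S IV.2]{Go} that a $1$-connected map of chain algebras over $\bQ$ induces an isomorphism in periodic cyclic homology. By the Milnor sequence, relative periodic cyclic homology surjects onto the inverse limit of relative cyclic homology. This gives the form of the theorem that we need.

\begin{thm}[Goodwillie]\label{goodwillie}
If $(\bar X,X)$ is a $2$-connected pair of path connected spaces, then $\varprojlim_iH^{\bS^1}_{j+2i}(L\bar X,LX)=0$ for each $j$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{sweep}]
Attach cells of dimension at least $3$ to $X$ to obtain an aspherical space $\bar X$. The given class $z$ is the boundary of some $\tilde z\in H_{k+1}(\bar X,X)$. Constant loops are fixed by $\bS^1$, so they give a map
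\[
H_*((\bar X,X)\times\cp^\infty)\to H_*^{\bS^1}(L\bar X,LX).
\]
The images of the classes $\tilde z\times[\cp^i]$, $i\geq0$, form an element of the inverse limit in Theorem \ref{goodwillie}. Hence they all vanish. Taking $i=0$ and applying the boundary map, we see that $z$, regarded as a class of constant loops, maps to zero in $H_k^{\bS^1}(LX)$. It is then zero in the direct summand $H_k^{\bS^1}(L_0X)$, where $L_0X$ is the component of contractible loops.

Put $P:=E\bS^1\times L_0X$ and $S:=P/\bS^1$. By exactness of the Gysin sequence
\[
H_{k-1}(S)\to H_k(P)\to H_k(S),
\]
the image of $z$ in $H_k(P)$ comes from some $s\in H_{k-1}(S)$. The first map is dual to $p_!$, up to sign. Let $f:P\to X$ be evaluation at $1\in\bS^1$. It is left inverse to the inclusion of constant loops, and on each fibre of $p$ it is a contractible loop. Finally, restrict to a finite complex that carries $s$.
\end{proof}

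\section{The mapping class group}\label{mcg}

In this section and the next, we assume $v_m(\gamma)=0$.

\subsection*{The choice of a manifold}

\begin{lem}\label{handlebody}
There is a compact simply connected $2m$-dimensional $\theta$-manifold $Y_0$, built from handles of index $\leq m$, such that $Y_0\to B'$ is $m$-connected and the intersection form on $H_m(Y_0)$ is zero. If $B$ is $m$-connected, one can take $Y_0=D^{2m}$.
\end{lem}

\begin{proof}
Start with $Y'=D^{2m}$ and kill $\pi_j(B',Y')$ for $j=2,\dots,m$ by attaching finitely many $j$-handles. This is surgery below the middle dimension. The attaching spheres can be embedded in $\partial Y'$ by general position. Their normal bundles are stably trivial, hence trivial. Their framings can be chosen so that the structure extends, because $\pi_{j-1}SO(2m-j)\to\pi_{j-1}SO(2m)$ is onto.

Let $\lambda$ be the intersection form on $H_m(Y';\bZ)$. It is even by Wu's formula, so $\lambda(x,y)=\mu(x,y)+(-1)^m\mu(y,x)$ for an integral bilinear form $\mu$. The group $H_m(Y';\bZ)$ is a direct summand of the free abelian group on the $m$-handles $h_1,\dots,h_r$, and we extend $\mu$ to that group. Let $e_i,f_i$ be the handles of $W_{r,1}$, with $\lambda(e_i,f_j)=\delta_{ij}$. In $Y'\natural W_{r,1}$, slide each $h_i$ so that it represents
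\[
h_i+e_i-\sum_j\mu(h_j,h_i)f_j,
\]
and then discard the handles $e_j$ and $f_j$. These have nullhomotopic attaching maps and represent zero in $\pi_m(B')$. Hence the resulting manifold $Y_0$ is homotopy equivalent to $Y'$ over $B'$. Its intersection form is $\lambda(x,y)-\mu(x,y)-(-1)^m\mu(y,x)=0$.
\end{proof}

Let $g\geq3$ and put
\[
Y:=Y_0\#W_g\cong Y_0\natural W_{g,1},\qquad\Gamma:=\pi_1\cM(Y),\qquad H:=H_m(W_{g,1}).
\]
Write $\ell$ for the structure on $Y$. An element of $\Gamma$ is represented by a diffeomorphism $\phi\in\Diff_\partial(Y)$ and a path of structures from $\ell$ to $\phi^*\ell$ which is constant near $\partial Y$.

\subsection*{The action on homology}

The group $\Gamma$ acts on the finitely generated abelian group
\[
J:=H_{m+1}(B',Y;\bZ)\cong\pi_{m+1}(B',Y).
\]
As the spheres of $W_{g,1}$ are nullhomotopic in $B'$, we have $J\otimes\bQ=A\oplus H$, where $A:=H_{m+1}(B',Y_0)$ does not depend on $g$. The boundary map $\partial$ to $H_m(Y)=H_m(Y_0)\oplus H$ sends $A$ into $H_m(Y_0)$ and is the identity on $H$.

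Under the path of structures belonging to $a\in\Gamma$, an $m$-cycle of $Y$ traces out a relative $(m+1)$-cycle of $(B',Y)$. This defines a linear map $\delta(a):H_m(Y)\to J\otimes\bQ$, and with the appropriate orientation
\begin{equation}\label{variation}
a\cdot x=x+\delta(a)(\partial x)\qquad(x\in J\otimes\bQ).
\end{equation}
The subspace $H_m(Y_0)$ is the radical of the intersection form of $Y$, so it comes from $\partial Y$. Therefore $\delta(a)$ vanishes on it. It follows that $\Gamma$ acts trivially on $A$. On the quotient $H=H_m(Y)/H_m(Y_0)$ it acts by isometries.

Let $K$ be the kernel and $Q$ the image of the action on $J\otimes\bQ$. We get an extension
\begin{equation}\label{extension}
1\to T\to Q\to G\to1.
\end{equation}
Here $G$ is a subgroup of $\Aut(H_m(W_{g,1};\bZ),\lambda)$, which is $Sp_{2g}(\bZ)$ or $O_{g,g}(\bZ)$. The group $T\subset\Hom(H,A)$ is finitely generated, because $\Gamma$ preserves the image of $J$.

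\begin{lem}\label{arithmetic}
The group $G$ has finite index in $\Aut(H_m(W_{g,1};\bZ),\lambda)$.
\end{lem}

\begin{proof}
This is essentially known, compare \cite{KRW2}. The image of $\pi_0\Diff_\partial(W_{g,1})$ has finite index, by Wall \cite{Wa} for $m=2$ and Kreck \cite{Kr} for $m\geq3$. The group $G$ contains the image of the stabilizer of the homotopy class of the framing of $W_{g,1}$. So it suffices to show that the Torelli group has finitely many orbits on the set of homotopy classes of framings relative to the boundary.

This set maps to $H^m(W_{g,1};\pi_mSO(n))$ with finite fibres, since $\pi_{2m}SO(n)$ is finite. So it is finite unless $m\equiv3\pmod4$. In that case, let $S\pi_mSO(m)$ be the image of $\pi_mSO(m)$ in $\pi_mSO(m+1)$. By \cite[Theorem 2]{Kr}, the homomorphism from the Torelli group to $H^m(W_{g,1};S\pi_mSO(m))$ which records the change of the normal framings of embedded spheres is onto. As $S\pi_mSO(m)\to\pi_mSO(n)$ has finite cokernel, there are again finitely many orbits.
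\end{proof}

\subsection*{The kernel of the action}

Let $V:=[-1,1]\times Y$, with rounded corners. This is an $n$-dimensional $\theta$-manifold. Its boundary, the double $DY$, is a simply connected $\theta$-manifold containing $Y=1\times Y$. Let $DY^\circ$ be obtained by removing a framed disc disjoint from $\pm1\times Y$. The homotopy fibre of $\cM(DY^\circ)\to\cM(DY)$ is the space of $\theta$-embeddings of a disc. It is equivalent to the homotopy fibre of $DY\to B'$, which is simply connected. So we can identify the two fundamental groups. Extension by the constant bundle gives a map
\[
\iota:\cM(Y)\to X:=\cM_\infty(DY^\circ).
\]

\begin{prop}\label{central}
There is a subgroup $K'\subset K$ of finite index, normal in $\Gamma$, such that $\iota_*:\Gamma\to\pi_1X$ is trivial on $[\Gamma,K']$.
\end{prop}

As in the usual proof that $K_2$ is central in the Steinberg group, the idea is to move an element of the kernel away from everything that it should commute with. Here we move it to the other half of the double.

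Let $\Emb(V)$ and $\Imm(V)$ be the spaces of self-embeddings and self-immersions of the interior of $V$. Let $\oEmb(V)$ be the homotopy fibre of $\Emb(V)\to\Imm(V)$ over the identity. A superscript $\theta$ means that each map $\phi$ comes with a path of structures from $\ell$ to $\phi^*\ell$. There is a homotopy fibre sequence
\begin{equation}\label{fibreseq}
\oEmb(V)\to\Emb^\theta(V)\to\Imm^\theta(V),
\end{equation}
and $\pi_0$ of the last two spaces are monoids. We use the same notation for $Y$.

\begin{lem}\label{reflection}
Let $r$ be the reflection of $V$ in its first coordinate. Conjugation by $r$ has only finitely many fixed points on $\pi_0\oEmb(V)$.
\end{lem}

\begin{proof}
We use the second stage of embedding calculus, whose first stage is $\Imm(V)$. For an $n$-manifold with handles of index at most $q\leq n-3$, the map $\Emb\to T_2\Emb$ is $(2n-3q-3)$-connected \cite{GW,GK}. Here $q=m$, so the connectivity is $m-1\geq1$. Thus $\pi_0\oEmb(V)$ is $\pi_0$ of the homotopy fibre of $T_2\Emb(V)\to\Imm(V)$.

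By \cite[Theorem 9.2]{We}, that fibre is a space of sections over the space of unordered pairs of distinct points of $V$, prescribed near the diagonal $\Delta$. The fibre over $\{x,y\}$ is the homotopy fibre of $V^2\setminus\Delta\to V^2$ at $(x,y)$. As $V$ is simply connected, it is $(2m-1)$-connected, and its $2m$-th homotopy group is
\[
\Pi:=H_{2m+1}(V^2,V^2\setminus\Delta;\bZ)\cong\bZ.
\]
By excision, the obstruction groups for these sections are the $\Sigma_2$-equivariant cohomology groups of $(V^2,\Delta)$. Since $V$ is homotopy equivalent to a finite $m$-dimensional complex, they vanish above degree $2m$. So the primary difference class embeds $\pi_0\oEmb(V)$ in the finitely generated group $H^{2m}_{\Sigma_2}(V^2,\Delta;\Pi)$.

All of this is natural with respect to $r$. The map $r\times r$ of $(V^2,\Delta)$ is equivariantly homotopic to the identity. It acts on $\Pi$ by $-1$, since it reverses the orientation of the normal bundle $TV$ of $\Delta$. Hence $r$ acts by $-1$ on $H^{2m}_{\Sigma_2}(V^2,\Delta;\Pi)$. Its fixed points are the elements of order at most $2$, of which there are finitely many.
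\end{proof}

\begin{proof}[Proof of Proposition \ref{central}]
We first show that $K$ has finite image in $\pi_0\Imm^\theta(Y)$. By immersion theory, $\Imm^\theta(Y)$ is equivalent to the space of homotopy lifts of $\ell:Y\to B'$ along $\ell$. The homotopy fibre of $\ell$ is $(m-1)$-connected with $m$-th homotopy group $J$, and $Y$ has homotopy dimension $m$. So $\pi_0\Imm^\theta(Y)\cong H^m(Y;J)$. The image of $a\in\Gamma$ in $H^m(Y;J)\otimes\bQ$ is $\delta(a)$. If $a\in K$, then $\delta(a)$ vanishes on $H$ by \eqref{variation}, and it always vanishes on $H_m(Y_0)$. Thus $K$ maps into the torsion subgroup of $H^m(Y;J)$, which is finite.

The kernel $K_1$ of $K\to\pi_0\Imm^\theta(Y)$ therefore has finite index in $K$. Its image in $\pi_0\Emb^\theta(Y)$ comes from $\pi_0\oEmb(Y)$. Taking the product with $[-1,1]$ maps the sequence \eqref{fibreseq} for $Y$ to that for $V$, and it sends $\oEmb(Y)$ into the fixed points of $r$. By Lemma \ref{reflection}, $K_1$ has finite image in $\pi_0\Emb^\theta(V)$. Hence
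\[
K':=K\cap\ker\big(\Gamma\to\pi_0\Emb^\theta(V)\big)
\]
is normal in $\Gamma$ and has finite index in $K$.

Let $a\in K'$. Its product with $[-1,1]$ is a diffeomorphism of $V$ with a path of structures. The restriction to $DY$ is $a_+a_-\in\pi_1\cM(DY)$, where $a_\pm$ is supported in $\pm1\times Y$. By the definition of $K'$ and isotopy extension, we can deform the diffeomorphism of $V$ and its path until both are trivial outside a collar of $\partial V$. The diffeomorphism is then a pseudoisotopy of $DY$. It determines the path up to homotopy, because the space of structures on a collar which are fixed at one end is contractible. So $a_+a_-$ lies in the image of the resulting homomorphism from $\pi_0$ of the pseudoisotopy space of $DY$ to $\pi_1\cM(DY)$.

For $m\geq3$, that pseudoisotopy space is connected by Cerf's theorem \cite{Ce}. For $m=2$, every pseudoisotopy of a compact simply connected $4$-manifold becomes isotopic to the identity after extension by the identity over sufficiently many summands $\bS^2\times\bS^2$. This is Quinn's theorem \cite{Qu}, with the proof completed in \cite[Theorem 1.1]{GGHKP}. In both cases $a_+a_-$ is trivial in $\pi_1X$. Thus $\iota_*(a)$ is the image of $a_-^{-1}$. This commutes with $\iota_*(\Gamma)$, because the supports are disjoint.
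\end{proof}

\section{Computations in group cohomology}\label{groups}

We now combine Borel's theorem with invariant theory, in the manner of \cite{ERW,KRW1}. The phrase \emph{in the stable range} means in degrees below a bound that tends to infinity with $g$.

A real vector bundle with a nondegenerate $(-1)^m$-symmetric form has a signature class $\xi$ in complex $K$-theory. It is the difference of the positive and negative parts of the associated hermitian bundle. Put $\beta_{4i-2m}:=\ch_{4i-2m}(\xi(H\otimes\bR))\in H^{4i-2m}(G)$. In view of Lemma \ref{arithmetic}, Borel's theorems \cite{Bo1,Bo2} (see also \cite[\S2]{KRW1}) give the following in the stable range:
\begin{enumerate}
\item $H^*(G)$ is the polynomial algebra on the $\beta_{4i-2m}$ with $4i>2m$;
\item $H^*(G;R)=H^*(G)\otimes R^G$ if $R$ is a summand of a finite sum of tensor powers of $H$.
\end{enumerate}

\begin{lem}\label{signature}
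The pullback of $\beta_{4i-2m}$ to $\cM(Y)$ is a multiple of $\iota^*\kappa(\cL_{4i})$, for $4i>2m$.
\end{lem}

\begin{proof}
Let $\cH$ be the flat bundle over $\cM(Y)$ with fibre $H_m(DY;\bR)$. By the family signature theorem \cite{At}, $\iota^*\kappa(\cL_{4i})$ is a nonzero multiple of $\ch_{4i-2m}(\xi(\cH))$. The image $I$ of $H_m(Y_0;\bR)$ is a trivial isotropic subbundle of $\cH$. As a vector bundle with form, $\cH$ is therefore the sum of $I^\perp/I$ and a trivial hyperbolic bundle. The flat bundle $I^\perp/I$ contains $H\otimes\bR$ as a nondegenerate flat subbundle. A diffeomorphism supported in $Y$ changes each homology class by a class coming from $Y$. So the monodromy on the orthogonal complement of $H\otimes\bR$ is trivial. Thus $\xi(\cH)$ and $\xi(H\otimes\bR)$ differ by a constant.
\end{proof}

The group $G$ is Zariski dense in at least the identity component of the symplectic or orthogonal group, so $H\cong H^\vee$ is an absolutely irreducible $G$-module. Hence the submodule $T\otimes\bQ\subset\Hom(H,A)$ is isomorphic to $H\otimes A'$ for a subspace $A'\subset A$.

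\begin{lem}\label{cohomologyQ}
In the stable range, $H^*(Q)$ is a polynomial algebra on the $\beta_{4i-2m}$ and some further classes of degree $2$. For large $g$, each element of the kernel of $H_2(Q)\to H_2(G)$ is a rational multiple of a single torus class.
\end{lem}

\begin{proof}
In the stable range, the spectral sequence of \eqref{extension} has
\[
E_2^{p,q}=H^p(G)\otimes\Big(\textstyle\bigwedge^q(H\otimes A')^\vee\Big)^G.
\]
By the fundamental theorems of invariant theory, for $q<g$ the invariants in $H^{\otimes q}$ have a basis indexed by the perfect matchings of $q$ points. So the invariants of the exterior algebra form, in the stable range, the symmetric algebra on their part of degree $2$. The spectral sequence is concentrated in even degrees and collapses. This proves the first claim.

It also shows that the kernel of $H_2(Q)\to H_2(G)$ is the image of the coinvariants $(\bigwedge^2(H\otimes A'))_G$. There, the class of $(x\otimes a)\wedge(y\otimes b)$ depends only on $\lambda(x,y)\,a\otimes b$. Let $a_1,\dots,a_s$ be a basis of $A'$, and assume $g\geq\dim A$. Then every coinvariant is represented by a single product
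\[
\Big(\sum_ie_i\otimes a_i\Big)\wedge\Big(\sum_jf_j\otimes b_j\Big),\qquad b_j\in A'.
\]
Nonzero multiples of the two factors lie in the abelian group $T$, and they define the required homomorphism from $\bZ^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{even}]
By Theorem \ref{grw}, there is a primitive class in $H_k(\cM_\infty(Y_0))$ satisfying \eqref{realize}. It comes from a class $z_0\in H_k(C)$ on a finite connected complex $C$. After enlarging $C$, the class $z_0$ is itself primitive. The map from $C$ factors through $\cM(Y)$ for all large $g$. Choose $g$ so large that the stable range includes degree $k+3$ and that Lemma \ref{cohomologyQ} applies. We show that $\iota_*z_0\in H_k(X)$ has property (1) or (2). This suffices, since these properties then hold at a finite stage $F=DY^\circ\#W_h$ of the colimit. If $Y_0=D^{2m}$, this manifold is $W_{2g+h,1}$.

The group $\bar Q:=\Gamma/K'$ surjects onto $Q$ with finite kernel. So it has the same rational homology as $Q$. It is finitely presented, by \eqref{extension} and Lemma \ref{arithmetic}. Wedging circles to $C$, we arrange that $\pi_1C\to\bar Q$ is onto. Let $\Gamma_1$ be the image of $\pi_1C$ in $\Gamma/[\Gamma,K']$. By Proposition \ref{central}, the map $\pi_1C\to\pi_1X$ factors through $\Gamma_1$. It is therefore enough to study the image $z_1\in H_k(\Gamma_1)$ of $z_0$. There is a central extension
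\begin{equation}\label{centralext}
1\to Z\to\Gamma_1\to\bar Q\to1.
\end{equation}
The group $Z$ is finitely generated, because it is central, $\Gamma_1$ is finitely generated and $\bar Q$ is finitely presented. By Lemma \ref{signature} and the assumption $\langle\cL,x\rangle=0$, all classes $\beta_j$ vanish on $z_1$.

Let $k\geq3$. The $E_2$-term of the spectral sequence of \eqref{centralext} is the Koszul complex $H^*(\bar Q)\otimes\bigwedge^*H^1(Z)$ of the map $d_2:H^1(Z)\to H^2(\bar Q)$. By Lemma \ref{cohomologyQ}, a basis of the image of $d_2$ is part of a system of polynomial generators. So in total degrees $\leq k$,
\[
E_3=H^*(\bar Q)/(\operatorname{im}d_2)\otimes\textstyle\bigwedge^*(\ker d_2),
\]
and this consists of permanent cycles. Hence $H^*(\Gamma_1)$ is generated, in degrees $\leq k$, by the $\beta_j$ and by classes of degree $1$ and $2$. A primitive homology class annihilates all products of classes of positive degree. Thus $z_1$ annihilates $H^k(\Gamma_1)$, and $z_1=0$.

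Let $k=2$. Then $z_1$ maps to zero in $H_2(G)$. By Lemma \ref{cohomologyQ}, a positive multiple of its image in $H_2(Q)$ is the class of a homomorphism $\bZ^2\to Q$. Restricting to a sublattice of finite index only changes the multiple. An extension of $\bZ^2$ with finite kernel splits over such a sublattice, so we may assume that the homomorphism lifts to $\bar Q$. The obstruction to lifting it to $\Gamma_1$ is the value of the extension class of \eqref{centralext} on the torus. This is a torsion element of $Z$, because the torus class comes rationally from $H_2(\Gamma_1)$. On a smaller sublattice, the lift exists. So $z_1$ is a multiple of a torus class, up to an element of the kernel of $H_2(\Gamma_1)\to H_2(\bar Q)$. By Ganea's exact sequence \cite{Ga}, this kernel is the image of $Z\otimes H_1(\Gamma_1)$, which is spanned by torus classes.
\end{proof}

\section{Making the fibres simply connected}\label{implant}

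\subsection*{The substitution}

Let $p:P\to S$ be a principal $\bS^1$-bundle. The generator of the circle action and the standard framing of $D^{2m}$ give the \emph{product framing} of the bundle $P\times D^{2m}\to S$. Let $F$ have standard boundary and let $f:P\to\cM(F)$ classify $\cF\to P$. The vertical tangent bundle of the composite $\cF\to S$ is the sum of a trivial line bundle and the vertical tangent bundle of $\cF\to P$. So $\cF\to S$ is an $n$-dimensional $\theta$-bundle which agrees with $P\times D^{2m}$ near the boundary. Its MMM-classes are $p_!f^*\kappa(c)$, by transitivity of the Gysin map. We can substitute $\cF$ for $P\times D^{2m}$ in any bundle that contains the latter with its product framing.

\begin{lem}\label{fibre}
Let $\bS^1\times D^{2m}$ be embedded in the interior of a simply connected $n$-manifold $M$.
\begin{enumerate}
\item If $F$ is simply connected, substituting the mapping torus of an element of $\Diff_\partial(F)$ gives a simply connected manifold.
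\item Substituting $\bS^1\times W_{h,1}$ gives $M\#U_{2h}$.
\end{enumerate}
\end{lem}

\begin{proof}
The complement of the circle is simply connected. The fundamental group of the mapping torus is generated by a circle in its boundary. Van Kampen's theorem gives (1).

For (2), the embedding is isotopic to a standard one in a disc, possibly twisted by the loop of rotations of a plane in $\bR^{2m}$. The twist extends over $\bS^1\times W_{h,1}$. Indeed, rotating the first factor of $\bS^m\times\bS^m$ gives a circle action with fixed set of codimension $2$, and we can take equivariant connected sums at fixed points. So we may use the standard embedding. The result is the connected sum of $M$ with $\partial(D^2\times W_{h,1})$. The manifold $D^2\times W_{h,1}$ is the boundary connected sum of $2h$ copies of $\bS^m\times D^{m+2}$, so its boundary is $U_{2h}$.
\end{proof}

\subsection*{A framed bundle containing a given circle bundle}

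The obvious way to fill in the circles of $P$ uses the associated disc bundle. This introduces a Pontrjagin class, namely the square of the Euler class of $P$. We avoid this by a second application of Theorem \ref{grw}.

\begin{lem}\label{host}
Let $P\to S$ be a principal $\bS^1$-bundle over a finite connected complex. There are a finite connected complex $S'$, a map $S'\to S$ which is injective in cohomology, and a framed bundle over $S'$ with the following properties. Its fibre is $U_{2h,1}$ for some $h$, its boundary is trivialized and standard, and it contains $P'\times D^{2m}$ with the product framing, where $P'$ is the pullback of $P$.
\end{lem}

\begin{proof}
Frame $\bS^1\times D^{2m-1}$ by $(\partial_t,\nu,\partial_1,\dots,\partial_{2m-1})$, where $t$ is the circle coordinate and $\nu$ spans the extra summand $\bR$. This framing is invariant under rotation of $\bS^1$. Embed $\bS^1\times D^{2m-1}$ in the interior of $D^{2m}$, compatibly with the orientations. As $\pi_1SO(2m-1)\to\pi_1SO(n)$ is onto, we can twist the embedding so that the two framings become homotopic. Then we deform the framing of $D^{2m}$, relative to the boundary, until they agree. In the same way we obtain a framing of $D^n$, standard near the boundary, for which $D^n$ contains $\bS^1\times D^{2m}$ with the product framing.

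Let $R$ be the complement of the interior of $\bS^1\times D^{2m-1}$ in $D^{2m}$. We stabilize it near the outer boundary $\bS^{2m-1}$. By general position $R$ is $(2m-3)$-connected, so $R\to\bS^{2m}$ is $m$-connected. Apply Theorem \ref{grw} with $B=\ast$ and $B'=\bS^{2m}$. As $H_{k+2m}(\bS^{2m})=0$ for $k>0$, the framed moduli space $\cM^{\mathrm{fr}}_\infty(R)$ has the rational homology of a point.

Consider the group of diffeomorphisms of $R\#W_h$ which are the identity near the outer boundary and a rotation of $\bS^1$ near the inner one. It acts on the space of framings with the given boundary values. Let $\cN_h$ be the component of the given framing in the Borel construction. There are fibre sequences
\[
\cM^{\mathrm{fr}}(R\#W_h)\to\cN_h\to B\bS^1,
\]
compatible with stabilization. Let $S_h\to S$ be the pullback of $\cN_h$ along the classifying map of $P$. Then $\operatorname{hocolim}_hS_h\to S$ is a rational homology equivalence. Since $H_*(S)$ is finite-dimensional, there are an $h$ and a map $S'\to S_h$ from a finite connected complex such that $H_*(S')\to H_*(S)$ is onto.

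Over $S'$ we have a framed bundle with fibre $R\#W_h$ and inner boundary $P'\times\bS^{2m-2}$. Gluing in $P'\times D^{2m-1}$ gives a framed $W_{h,1}$-bundle $\cW\to S'$ with trivialized standard boundary. In the trivial bundle $S'\times D^n$, substitute $\bS^1\times\cW$ for $S'\times\bS^1\times D^{2m}$. The result is framed, and its fibre is $U_{2h,1}$ by Lemma \ref{fibre}. For an arc $[-1,1]\subset\bS^1$, it contains
\[
[-1,1]\times P'\times D^{2m-1}\supset P'\times D^{2m}.
\]
The vector $\nu$ is now the tangent of the arc, so the framing on $P'\times D^{2m}$ is the product framing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{connect}]
Passing to a component, we may assume that $S$ is connected. Substitute the pullback of $\cF$ for $P'\times D^{2m}$ in the bundle of Lemma \ref{host}, and call the result $E\to S'$. The complement of the substituted part is framed. By additivity, $\kappa_E(c)$ is the pullback of $p_!f^*\kappa(c)$, so it is nonzero. The fibre is simply connected by Lemma \ref{fibre}(1). If $f$ is nullhomotopic on the fibres of $p$, the mapping torus is $\bS^1\times F$ relative to the boundary. The last assertion then follows from Lemma \ref{fibre}(2).
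\end{proof}

\section{From linear to algebraic independence}\label{algebraic}

The last step is the argument that Miller \cite{Mi} used for surfaces. Let $E_i\to S_i$, $i=1,2$, be $n$-dimensional $\theta$-bundles with trivialized standard boundary over finite connected complexes. Substituting them for two disjoint framed discs in $D^n$ gives a bundle $E_1\natural E_2\to S_1\times S_2$ of the same kind, with
\begin{equation}\label{sum}
\kappa_{E_1\natural E_2}(c)=\kappa_{E_1}(c)\times1+1\times\kappa_{E_2}(c).
\end{equation}
The fibre is the boundary connected sum of the two fibres.

\begin{prop}\label{lintoalg}
Let $\cV\subset\sigma^{-n}H^*(B)$ be a finite-dimensional graded subspace and let $k\geq 1$. Suppose that each nonzero homogeneous element of $\cV$ is detected by a bundle from some collection which is closed under $\natural$. Then the collection contains a bundle $E$ such that $\Lambda\kappa_E$ is injective on $\Lambda\cV$ in degrees $\leq k$.
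\end{prop}

\begin{proof}
By \eqref{sum}, the kernel of $\kappa_{E_1\natural E_2}$ is the intersection of the kernels of the $\kappa_{E_i}$. So a finite sum $E_0\to S$ has $\kappa_{E_0}$ injective on $\cV$. Let $E\to S^k$ be the sum of $k$ copies of $E_0$.

Let $0\neq y\in\Lambda\cV$ have degree at most $k$. Let $y_j$ be its nonzero part of greatest word length; then $j\leq k$. Consider the component of $\Lambda\kappa_E(y)$ in
\[
\tilde H^*(S)^{\otimes j}\otimes H^0(S)^{\otimes(k-j)}\subset H^*(S^k).
\]
By \eqref{sum}, shorter words do not contribute to it. It equals the image of the graded symmetrization of $y_j$ under the injective map $\kappa_{E_0}^{\otimes j}$. Symmetrization is injective in characteristic zero, so this component is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
In the part of $\sigma^{-n}H^*(B)$ of degrees $1,\dots,k$, choose a graded complement $\cV$ to the span of the $\cL_{4i}$. In degrees $\leq k$, we have $\Lambda\sigma^{-n}H^*(B)=\Lambda\cV\oplus\cI$. Theorem \ref{linear} and Proposition \ref{lintoalg} give a bundle with simply connected fibre $N^\circ$ on which $\Lambda\cV$ is detected in these degrees. Let $N$ be $N^\circ$ with a disc glued in.

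Deform the structure of $M$ so that it is the standard framing on a disc, and substitute our bundle for this disc in the trivial $M$-bundle. The fibre becomes $M\#N$, and the MMM-classes of positive degree do not change. The ideal $\cI$ lies in the kernel by Theorem \ref{vanishing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
For $n\geq5$, combine Theorem \ref{vanishing} with Theorem \ref{main2} for $B=BSO(n)$ and $M=\bS^n$. For $n=1$ and $n=3$, the $\cL_{4i}$ span $\sigma^{-n}H^*(BSO(n))$, so Theorem \ref{vanishing} suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The algebra $H^*(B)$ is polynomial on the $\cL_{4i}$ with $m<4i\leq4m$. So $H^{n+1}(B)$ is spanned by $\cL_{2m+2}$, if $m$ is odd, and $\cL_{m+1}^2$, if $m\equiv3\pmod4$.

The vanishing of $\kappa(\cL_{m+1}^2)$ is due to Ebert and Reinhold \cite{ER}; we recall why it holds. The class has degree $1$, so it can be tested on $U_g$-bundles $E\to\bS^1$. As $U_g$ is stably parallelizable, $\cL_{m+1}(T_vE)$ lifts to $H^*(E,U_g)$. Products vanish there, because $E/U_g$ is a suspension. Together with Theorem \ref{vanishing}, this shows that the stated ideal lies in the kernel.

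In degrees $\leq k$, that ideal has the complement $\Lambda\cV$, where $\cV$ is a complement to the span of the $\cL_{4i}$ in degrees $2,\dots,k$. Apply the last assertion of Theorem \ref{linear} and Proposition \ref{lintoalg} to the collection of bundles whose fibre is some $U_{g,1}$. It follows that $\Lambda\cV$ is detected in degrees $\leq k$ for one value of $g$. Adding trivial bundles shows the same for all larger $g$.
\end{proof}

\end{document}
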